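# Absolute zero in finite time for the Penrose–Fife system with Fourier's law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the three-dimensional Penrose–Fife phase-field system with Fourier's law of heat conduction does not preserve strict positivity of the absolute temperature. In a ball, without heat sources, smooth solutions reach absolute zero in finite time. This holds for every conductivity, for the standard double-well potential, and for Dirichlet, Neumann and Robin conditions. The initial temperature may be constant. Among smooth radial data, those that reach absolute zero contain a set that is open and dense in an energy topology. In the insulated case the solution has a unique global continuation, which forms a conical singularity $\theta\sim c|x|$ and later becomes strictly positive again.

## 1. Introduction

### 1.1. The problem and previous results

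The thermodynamically consistent model of Penrose and Fife [9] couples the absolute temperature $\theta$ with an order parameter $\chi$. With constant latent heat and Fourier's law $\mathbf q=-k\nabla\theta$ for the heat flux, it reads

$$
\theta_t+\chi_t=k\Delta\theta,\qquad 
\chi_t-\Delta\chi+W'(\chi)=\frac1{\theta_c}-\frac1\theta .\tag{1.1}
$$

Here $k,\theta_c>0$, and the other physical constants have been scaled out.

The regularity and attractor theory of the model has been developed for different flux laws, which are singular at $\theta=0$.

- For $\mathbf q=\nabla(1/\theta)$, Sprekels and Zheng [15] constructed global smooth solutions in three dimensions.
- For the same law, Schimperna [12] proved uniform bounds on $\theta$ and $1/\theta$ for large times and constructed global and exponential attractors.
- Schimperna, Segatti and Zelik [13] then bounded $\theta$ from below at every positive time in terms of the initial energy alone.
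- Laws that resemble Fourier's at high temperature but remain singular at zero are treated in [2, 11].

Fourier's law itself is singled out in [12] as the most difficult case. Laurençot [6] constructed weak solutions for it; see also [3] for a quasistationary version of the model. For related conserved systems there are global regularity results conditional on two-sided temperature bounds [10], and generalized solutions for a modified free energy [1].

The entropy inequality gives $\theta>0$ almost everywhere. To my knowledge it has remained open whether smooth positive solutions of (1.1) in three dimensions stay smooth and positive. We show that they need not. Thus the positivity theorems above cannot be extended to Fourier's law.

### 1.2. Results

Let $\Omega=B_R\subset\mathbb R^3$ be any ball centred at the origin. Assume

$$
W\in C^2(\mathbb R),\qquad -C_W\le W''(s)\le C_W(1+s^2),\qquad W(s)\ge s^2/C_W-C_W .\tag{1.2}
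$$

This includes $W(s)=(s^2-1)^2$. On $\partial\Omega$ we impose $\partial_\nu\chi=0$ and

$$
\text{either}\quad\theta=\theta_\Gamma\qquad\text{or}\quad \partial_\nu\theta=-\beta(\theta-\theta_\Gamma),\tag{1.3}
$$

with constants $\theta_\Gamma>0$ and $\beta\ge0$. The case $\beta=0$ is the *insulated* case.

Data $\theta_0,\chi_0\in C^\infty(\overline\Omega)$ are *admissible* if they satisfy the boundary conditions and $\min\theta_0>0$. They generate a unique *regular solution* on a maximal interval $[0,T_{\max})$. This means that $\theta,\chi\in W^{2,1}_6$ and $\min\theta>0$ on each $\overline\Omega\times[0,\tau]$ with $\tau<T_{\max}$; see Section 6. Put

$$
\kappa=k+\sqrt k,\qquad t_k=\frac{\pi}{4\kappa^2}.
$$

**Theorem 1.** There is $\sigma=\sigma(k)>0$ such that for every $K\ge1$ there is $a_0>0$ with the following property. Let $0<a\le a_0$, $K^{-1}\le\Theta\le K$ and $|b|\le K$. Suppose that admissible radial data satisfy

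$$
\|\theta_0\|_{L^2}+\|\log\theta_0\|_{L^1}+\|\chi_0\|_{H^1}<K,\tag{1.4}
$$

$$
\int_\Omega e^{-|x|/a}\Big(|\theta_0-\Theta|^2+\Big|\chi_0-b+\frac{\Theta a}{|x|}\Big|^2\Big)dx<\sigma^2\Theta^2a^3 .\tag{1.5}
$$

Then

$$
T_{\max}\le 2t_ka^2\qquad\text{and}\qquad \liminf_{t\uparrow T_{\max}}\ \min_{\overline\Omega}\theta(\cdot,t)=0 .
$$

Since $1/|x|$ is locally square integrable, (1.5) is easy to satisfy with smooth data.

**Corollary 2.** There is a radial function $0\le\varphi\in C_c^\infty(\mathbb R^3)$, depending only on $k$, such that for any admissible radial $(\theta_0,\chi_0)$ and all small $a>0$, the data

$$
\big(\theta_0,\ \chi_0-\theta_0(0)\varphi(\cdot/a)\big)
$$

satisfy the conclusion of Theorem 1. Moreover, for every $\tau>0$ the set $\{T_{\max}<\tau\}$ contains an open dense subset of the admissible radial data, for the metric

$$
\|\theta_0-\tilde\theta_0\|_{L^2}+\|\log\theta_0-\log\tilde\theta_0\|_{L^1}+\|\chi_0-\tilde\chi_0\|_{H^1}.
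$$

For example, take the double-well potential, $\theta_\Gamma=\theta_c$, and the equilibrium $(\theta,\chi)=(\theta_c,1)$. An arbitrarily small $H^1$ perturbation of $\chi$ alone drives the temperature to zero. If $\theta_c\max\varphi\le2$, which in physical units is a condition of large latent heat, the perturbed $\chi_0$ takes values in $[-1,1]$.

To describe what happens afterwards, call $(\theta,\chi)$ a *strong solution* on $[0,\tau]$ if (1.1) holds in distributions and

$$
\begin{gathered}
\theta\in C(\overline\Omega\times[0,\tau])\cap L^2_tH^2\cap H^1_tL^2,\qquad \chi\in L^\infty_tH^1\cap H^1_tL^2,\\
\theta\ge0,\qquad 1/\theta\in L^1(\Omega\times(0,\tau)).
\end{gathered}
$$

It solves the insulated problem if, in addition, $\partial_\nu\theta=0$ and the weak form of the second equation holds for all test functions in $H^2(\Omega)$.

**Theorem 3.** Consider the insulated problem with admissible data.

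(a) There is a unique global strong solution. It satisfies

$$
\sup_{t\ge0}\big(\|\theta(t)\|_{H^2}+\|1/\theta(t)\|_{L^1}\big)<\infty,\qquad \liminf_{t\to\infty}\ \min_{\overline\Omega}\theta(\cdot,t)>0 .
$$

(b) For the data of Theorem 1, $\theta(x,t)>0$ whenever $x\ne0$, and there are $T\in[T_{\max},2t_ka^2)$ and $c>0$ such that

$$
\theta(x,T)=c|x|+O(|x|^{17/16})\qquad\text{as }x\to0 .
$$

The main new results are Theorem 1, Corollary 2 and Theorem 3(b). Existence of weak solutions goes back to [6]; we prove (a) because we need these particular bounds. We do not claim that $T=T_{\max}$. Singularity formation for nonradial data, nonconstant latent heat, singular potentials and dimension two is not addressed.

### 1.3. The mechanism

For $\xi=(c,T,b)$ with $c>0$, define the *cone*

$$
\theta_\xi=c|x|,\qquad \chi_\xi=b-\frac{2kc(T-t)}{|x|}+\Big(kc+\frac1{2c}\Big)|x| .\tag{1.6}
$$

For $x\neq0$ this solves (1.1) with the lower-order term $W'(\chi)-1/\theta_c$ removed. At the origin it behaves as if $1/\theta$ carried an extra Dirac mass $8\pi kc(T-t)$. A smooth solution can imitate this mass by a small cold core. The following theorem says that the family of cones is attracting. It uses no boundary condition.

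**Theorem 4.** There is $\sigma(k)>0$ such that for every $K\ge1$ there is $a_0>0$ with the following property. Let $a,\Theta,b$ be as in Theorem 1. Let $(\theta,\chi)$ be a radial strong solution on $[0,2t_ka^2]$ that satisfies (1.5) and

$$
\sup_t\big(\|\theta(t)\|_{L^2}+\|\chi(t)\|_{H^1}\big)\le K.\tag{1.7}
$$

Then there are $\xi=(c,T,b_*)$, with $c>0$ and $0<T<2t_ka^2$, and a constant $C$ such that for all small $\rho$

$$
\sup_{T-\rho^2\le t\le T}\int_{B_\rho}\big(|\theta-\theta_\xi|^2+|\chi-\chi_\xi|^2\big)dx\le C\rho^{11/2}.\tag{1.8}
$$

In particular $\theta(0,T)=0$.

At the parabolic scale, the squared $L^2$ norm of a cone with $b=0$ is of order $(T-t)^{5/2}$. The key step, Lemma 7, shows that the squared error created by the cold core decays like $(T-t)^3$, whatever the internal structure of the core. The exponent $3$ comes from the sharp constant in a Cauchy–Schwarz inequality, and the proof closes because $3>5/2$.

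The surrounding scheme is improvement of flatness by compactness, in the tradition of De Giorgi, with the parameters readjusted at each scale as in the modulation theory of blow-up [8]. Loss of positivity for another equation without a maximum principle, the thin-film equation, was recently proved by a different method in [4].

## 2. Rescaling and an energy identity

### 2.1. Equations on an interval

Let $(\theta,\chi)$ be a radial strong solution satisfying (1.7). Given $\xi=(c,T,b)$ and $\rho>0$, the *frame* $(\xi,\rho)$ is the change of variables

$$
\hat\theta(y,t)=\frac{\theta(\rho y,T+\rho^2t)}{c\rho},\qquad 
\hat\chi(y,t)=\frac{\chi(\rho y,T+\rho^2t)-b}{c\rho}.
$$

Put $r=|y|$, $L=R/\rho$, $\varepsilon=c^{-2}$, and

$$
Z=(U,V)=\big(r\hat\theta,\ r(\hat\theta+\hat\chi)\big),\qquad F=\frac{\rho}{c}\,r\Big(W'(\chi)-\frac1{\theta_c}\Big).
$$

For radial $w$ we have $r\Delta w=(rw)_{rr}$. If $w\in H^1$, then $rw$ belongs to $H^1(0,L)$ and vanishes at $0$. Hence, on $0<r<L$,

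$$
V_t=kU_{rr},\qquad U_t=(k+1)U_{rr}-V_{rr}+\frac{\varepsilon r^2}{U}+F,\tag{2.1}
$$

$$
U(0,t)=V(0,t)=0,\qquad g(t):=U_r(0,t)\ge0,\tag{2.2}
$$

with

$$
U\in L^2_tH^2\cap H^1_tL^2,\quad V\in L^\infty_tH^1\cap H^1_tL^2,\quad 0\le U/r\in L^\infty,\quad r^3/U\in L^1 .\tag{2.3}
$$

Suppose $c\ge1$, $\rho\le1$ and $|b|\le K_1$. The radial $H^1$ bound gives $|\chi-b|^2\le C/|x|$. By (1.2),

$$
|x|\,|W'(\chi)-1/\theta_c|\le C(|x|+|\chi-b|).
$$

Also $\int_0^L|Z|^2dr\le C\rho^{-5}$. Therefore, at all times,

$$
L\ge\frac1\delta,\qquad |rF|\le\delta(r^2+|Z|),\qquad e^{-L}\int_0^L\big(|Z|^2+(1+r^2)^2\big)dr\le\delta^2,\tag{2.4}
$$

where $\delta=C_1\rho$ and $C_1$ depends only on $K,K_1,R,W,\theta_c$.

We call any $Z$ satisfying (2.1)–(2.4), for some $L$ and $F$, an *$(\varepsilon,\delta)$-solution*.

For almost every $t$, the weak form of the second equation in (2.1) may be tested with any $y\in H^1(0,L)$ that vanishes near $L$ and has $y/r$ bounded. To see this, cut $y$ off near $0$. The cut-off functions converge in $H^1$, and the last two terms converge by dominated convergence.

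### 2.2. Two comparison solutions

In any frame the cones take the form

$$
Z_\xi=Z^\varepsilon_\xi=\Big(cr^2,\ \ 2kc(t-T)+br+\Big((k+1)c+\frac{\varepsilon}{2c}\Big)r^2\Big).
$$

They solve (2.1) with $F=0$. In the frame $((c,T,b),\rho)$, the cone with original parameters $(c',T',b')$ has parameters

$$
\Big(\frac{c'}c,\ \frac{T'-T}{\rho^2},\ \frac{b'-b}{c\rho}\Big).
$$

The second comparison solution starts from constant temperature. Let $G(r,t)$ solve $G_t=G_{rr}$ on $\mathbb R$ with $G(r,0)=|r|$. Thus $G_r=\operatorname{erf}(r/(2\sqrt t))$ and $G(0,t)=2\sqrt{t/\pi}$. Define $Z^\circ=(U^\circ,V^\circ)$ by

$$
U^\circ=r\int_0^1G_r\big((1-s+s/\sqrt k)\,r,\,t\big)\,ds,\qquad V^\circ=U^\circ-1+\kappa(G-r).
$$

If $k\ne1$, then $(k-1)U^\circ=\kappa\big(G(r,t)-G(r/\sqrt k,t)\big)$. So $V^\circ-U^\circ$ and $V^\circ-kU^\circ$ solve heat equations with diffusivities $1$ and $k$, respectively. This is equivalent to (2.1) with $\varepsilon=0$ and $F=0$. By continuity in $k$, the same system holds for $k=1$.

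We also have $U^\circ\ge0$, $U^\circ(0,t)=U^\circ_r(0,t)=0$ for $t>0$, and

$$
Z^\circ(r,0)=(r,r-1),\qquad V^\circ(0,t)=-1+\sqrt{t/t_k}.\tag{2.5}
$$

### 2.3. The energy estimate

Let $\bar Z=(\bar U,\bar V)$ be one of the following:

1. a cone $Z_\xi$, considered for $t\le T$;
2. the solution $Z^\circ$, considered for $0\le t\le t_k$.

In both cases $\mu(t):=-\bar V(0,t)\ge0$. The difference $(h,p)=Z-\bar Z$ satisfies

$$
\begin{gathered}
p_t=kh_{rr},\qquad h_t=(k+1)h_{rr}-p_{rr}+n+F,\\
h(0,t)=0,\qquad h_r(0,t)=g,\qquad p(0,t)=\mu .
\end{gathered}\tag{2.6}
$$

In case 1, $n=-\varepsilon h/(cU)$, so $nh\le0$. In case 2, $n=\varepsilon r^2/U$, so $nh\le\varepsilon r^2$.

Let $\omega(r)$ be smooth and vanish near $L$. Test the two equations with $\omega p/k$ and $\omega h$, and add. The terms $\omega p_rh_r$ cancel, leaving

$$
\begin{aligned}
\frac d{dt}\int\omega\,\frac{kh^2+p^2}{2k}&+(k+1)\int\omega h_r^2-\int\omega nh+\omega(0)\mu g\\
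&=\int\omega Fh-\int\big[(k+1)\omega'hh_r+2\omega'ph_r+\omega''hp\big].
\end{aligned}\tag{2.7}
$$

Write $\|Y\|_*^2=\int_0^Le^{-r}|Y|^2dr$.

**Lemma 5.** Let $Z$ be an $(\varepsilon,\delta)$-solution on $J=[t_0,t_1]$, with $\delta\le1/3$. Suppose $|J|\le M$ and $|\bar Z|\le M(1+r^2)$. In case 1,

$$
\sup_J\|(h,p)\|_*^2+\int_J\!\int_0^{L-2}\!e^{-r}\big(h_r^2+|nh|\big)+\int_J\mu g\ \le\ C(k,M)\big(\|(h,p)(t_0)\|_*^2+\delta^2\big).
$$

In case 2, the bound on the supremum holds with $\delta^2$ replaced by $\delta^2+\varepsilon$.

*Proof.* Take $\omega=\psi^2$, where $\psi$ is $e^{-r/2}$ times a cutoff equal to $1$ on $[0,L-2]$ and to $0$ on $[L-1,L]$. Then $|\psi|+|\psi'|+|\psi''|\le Ce^{-r/2}$. So the last integral in (2.7) is bounded in absolute value by $\frac12\int\omega h_r^2+C\|(h,p)\|_*^2$.

Hardy's inequality and (2.4) give

$$
\Big|\int\omega Fh\Big|\le2\|\psi rF\|_{L^2}\|(\psi h)_r\|_{L^2}\le\frac12\int\omega h_r^2+C\|(h,p)\|_*^2+C\delta^2 .
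$$

By (2.4) again, $\|(h,p)\|_*^2\le\int\omega(h^2+p^2)+C\delta^2$. Now use the upper bounds on $nh$ and Gronwall's lemma. In case 2 with $t_0=0$, start at a positive time and let it tend to zero. ∎

## 3. The linearized problem

**Lemma 6.** Let $u,v$ be functions on $(0,\infty)\times(-1,0)$ with $\iint e^{-r}(u^2+v^2)\le M^2$. Put $\Phi(r,t)=\int_0^r(r-s)v(s,t)\,ds$, and suppose that, in distributions,

$$
u_t=(k+1)u_{rr}-v_{rr},\qquad \Phi_t=ku .\tag{3.1}
$$

Then $u,v$ are smooth on $[0,\infty)\times(-1,0]$, and $u=u_r=0$ at $r=0$. Moreover, there are $\gamma,v_0,v_1$, bounded by $C(k)M$, such that on $[0,1]\times[-\frac12,0]$

$$
\big|(u,v)-\big(\gamma r^2,\ v_0+v_1r+2k\gamma t+(k+1)\gamma r^2\big)\big|\le C(k)M\big(r+\sqrt{|t|}\big)^3 .\tag{3.2}
$$

*Proof.* First mollify in time. The identity $ku=\Phi_t$ then gives $u=u_r=0$ at $r=0$. The identities $ku_{rr}=v_t$ and $v_{rr}=(k+1)u_{rr}-u_t$ give smoothness up to $r=0$. We need bounds independent of the mollification.

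The function $A=v-u$ is caloric, that is, $A_t=A_{rr}$.

- If $k\ne1$, then $B(r,t)=(v-ku)(\sqrt k\,r,t)$ is caloric. At $r=0$ we have $A-B=0$ and $(\sqrt kA-B)_r=0$.
- If $k=1$, then $B=2u-rA_r$ is caloric. At $r=0$ we have $B=0$ and $(A+B)_r=0$.

In each case, extend the first combination oddly and the second evenly across $r=0$. The extensions are caloric, and are locally bounded in $L^2_tH^{-1}_r$ by $CM$. For $k=1$ this uses $rA_r=(rA)_r-A$ and the vanishing of $rA$ at $0$.

Interior estimates for the heat equation, which involve only earlier times, bound all their derivatives up to the final time. The two combinations determine $A$ and $B$, and hence $u$ and $v$. We may therefore remove the mollification.

Finally, expand at $(0,0)$. The boundary conditions give $u=u_r=u_t=0$ there. With $2\gamma=u_{rr}(0,0)$, the equations give $v_t=2k\gamma$ and $v_{rr}=2(k+1)\gamma$ there. This proves (3.2). ∎

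## 4. Decay of the cold core

For $\xi=(c,T,b)$ and $t<T$, define the *excess* by

$$
X(t,\xi)^2=\frac1{c^2\rho^5}\int_0^Le^{-r/\rho}|Z-Z_\xi|^2(r,t)\,dr,\qquad \rho=\sqrt{T-t}.
$$

It is invariant under changes of frame. For the standard cone $\mathbf e=(1,0,0)$ we have $\mu(t)=2k|t|$ and $X(-1,\mathbf e)=\|(Z-Z_{\mathbf e})(-1)\|_*$. In this section, constants $C$ depend only on $k$.

**Lemma 7.** Let $Z_j$ be $(\varepsilon_j,\delta_j)$-solutions on $[-1,0]$, and let $\eta_j>0$. Suppose

$$
X_j(-1,\mathbf e)\le\eta_j,\qquad \varepsilon_j+\eta_j+\delta_j/\eta_j\to0 .
$$

Put $(u_j,v_j)=(Z_j-Z^{\varepsilon_j}_{\mathbf e})/\eta_j$. There is a pair $(u,v)$ satisfying the hypotheses of Lemma 6 with $M=C$ such that, along a subsequence, for all $-1<s<t<0$,

$$
\limsup_{j\to\infty}\int_s^t\!\!\int_0^1\big(|u_j-u|^2+|v_j-v|^2\big)\le C\int_s^t|\tau|^3d\tau .\tag{4.1}
$$

*Proof.* We use the notation of (2.6), so that $n_j=-\varepsilon_jh_j/U_j$. Introduce the dissipation density and the mass density

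$$
q_j=-n_jh_j=\frac{\varepsilon_jh_j^2}{U_j},\qquad m_j=\frac{\varepsilon_jr^3}{U_j}=r(n_j+\varepsilon_j).
$$

Both are nonnegative, and they satisfy the exact identity

$$
r^3n_j^2=q_jm_j .\tag{4.2}
$$

**Step 1: bounds.** Lemma 5 gives

$$
\sup_t\|(u_j,v_j)\|_*^2+\int_{-1}^0\!\int_0^{L_j-2}\!e^{-r}\Big(u_{j,r}^2+\frac{q_j}{\eta_j^2}\Big)+\int_{-1}^0|t|\,\frac{g_j}{\eta_j^2}\le C .\tag{4.3}
$$

By (4.2), $r^2n_j^2\le q_j(|n_j|+\varepsilon_j)$, and so $r^2|n_j|\le q_j+r\sqrt{\varepsilon_jq_j}$. Together with (2.4) and (4.3), this gives, for each $N$,

$$
\frac{r^2n_j}{\eta_j}\to0\ \text{ in }L^1_tL^1(0,N),\qquad \frac{rF_j}{\eta_j}\to0\ \text{ in }L^\infty_tL^2(0,N),\qquad \frac{g_j}{\eta_j}\to0\ \text{ in }L^1_{\rm loc}(-1,0).\tag{4.4}
$$

Since $u_j(0,t)=0$, we also have

$$
\int_{-1}^0\!\int_0^\alpha u_j^2\le C\alpha^2\qquad(0<\alpha\le1).\tag{4.5}
$$

**Step 2: compactness away from the origin.** Pass to a subsequence with a local weak $L^2$ limit $(u,v)$. Fix $0<\alpha<N$ and let $Q=(\alpha,N)\times(-1,0)$.

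The sequence $u_j$ is bounded in $L^2_tH^1(\alpha,N)$, and $\partial_tu_j$ is bounded in $L^1_tH^{-2}(\alpha,N)$. By the Aubin–Lions–Simon lemma [14], such a sequence is relatively compact in $L^2(Q)$. With (4.5), we get $u_j\to u$ in $L^2_tL^2(0,N)$.

Next,

$$
(\partial_t-\partial_r^2)(v_j-u_j)=-(n_j+F_j)/\eta_j\to0\qquad\text{in }L^1(Q).
$$

The one-dimensional heat kernel belongs to $L^2(\mathbb R\times(0,1))$. So the heat potential of the right side, restricted to $Q$, tends to zero in $L^2(Q)$. What remains of $v_j-u_j$ is caloric in $Q$ and bounded in $L^2(Q)$, hence locally compact. Since $\alpha$ and $N$ are arbitrary and (4.3) is uniform in time,

$$
v_j\to v\quad\text{in }L^2_tL^2(\alpha,N)\quad\text{and in }L^2_tL^1(0,N).\tag{4.6}
$$

Let $\Phi_j=\int_0^r(r-s)v_j(s,t)\,ds$. By (4.6), $\Phi_j$ and $\Phi_{j,r}$ converge in $L^2_tL^\infty(0,N)$. By (2.6),

$$
\partial_t\Phi_j=k\big(u_j-rg_j/\eta_j\big).\tag{4.7}
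$$

Hence $(u,v)$ solves (3.1), and Lemma 6 applies. The only possible loss of compactness is concentration of $v_j^2$ at $r=0$. The remaining steps estimate it.

**Step 3: the mass of the core.** Fix a smooth nonincreasing function $\zeta$ with $\zeta=1$ on $[0,1]$ and $\zeta=0$ on $[2,\infty)$. Test the equation for $h_j$ with $r\zeta$. Since $h_j(0,t)=0$ and $p_j(0,t)=2k|t|$,

$$
\int\zeta m_j=2k|t|+\frac d{dt}\int r\zeta h_j-\int\big((k+1)h_j-p_j\big)(r\zeta)''+\int r\zeta(\varepsilon_j-F_j).
$$

Therefore

$$
\lim_{j\to\infty}\int_s^t\!\!\int\zeta m_j=\int_s^t2k|\tau|\,d\tau\le2k|s|(t-s).\tag{4.8}
$$

**Step 4: two relations for the energy of the core.** For $0<\alpha\le\frac12$ put $\zeta_\alpha(r)=\zeta(r/\alpha)$ and

$$
E(t)=E_{j,\alpha}(t)=\int\zeta_\alpha(ku_j^2+v_j^2)\,dr .
$$

In this step, $o(1)$ denotes a quantity that tends to zero when first $j\to\infty$ and then $\alpha\to0$, uniformly for $s<t$ in compact subsets of $(-1,0)$.

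The first relation is

$$
E(t)+\frac{2k}{\eta_j^2}\int_s^t\!\!\int\zeta_\alpha q_j\le E(s)+o(1).\tag{4.9}
$$

To prove it, take $\omega=\zeta_\alpha$ in (2.7), divide by $\eta_j^2$, and discard the other nonnegative terms on the left. The term containing $F_j$ tends to zero by (4.4) and Hardy's inequality.

The remaining terms are supported in $[\alpha,2\alpha]$. Each is the product of a strongly and a weakly convergent sequence in $L^2$. Such products converge weakly in $L^1$, so their time primitives converge uniformly. The limits are $O(\alpha)$, because $u=O(r^2)$, $u_r=O(r)$ and $v=O(1)$ by Lemma 6. This proves (4.9).

The second relation is

$$
\int_s^tE\,d\tau=\frac1{\eta_j}\int_s^t\!\!\int\zeta_\alpha\Phi_jn_j+o(1).\tag{4.10}
$$

To prove it, note that Cauchy–Schwarz gives

$$
|\Phi_j(r)|\le\frac{r^{3/2}}{\sqrt3}\|v_j\|_{L^2(0,r)},\qquad|\Phi_{j,r}(r)|\le r^{1/2}\|v_j\|_{L^2(0,r)} .\tag{4.11}
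$$

Thus $y=\zeta_\alpha\Phi_j$ satisfies $y=y_r=0$ at $r=0$, $\|y\|_{L^2}\le C\alpha^2$ and $\|y_{rr}\|_{L^2}\le C$. Testing the equation for $u_j$ with $y$ gives

$$
\int\zeta_\alpha v_j^2=\int\frac{n_j+F_j}{\eta_j}\,y-\frac d{dt}\int u_jy+\int u_j\big(y_t+(k+1)y_{rr}\big)-\int v_j\big(2\zeta_\alpha'\Phi_{j,r}+\zeta_\alpha''\Phi_j\big).
$$

Integrate over $[s,t]$. The terms other than the one containing $n_j$ are negligible:

- The term containing $F_j$ tends to zero by (4.4).
- The endpoint terms are $O(\alpha^2)$.
- The third integral is $o(1)$ by (4.4), (4.5) and (4.7).
- By (4.6), the last integral converges to the same expression for the smooth limit, which is $O(\alpha)$.

Since $\iint\zeta_\alpha u_j^2=O(\alpha^2)$, we obtain (4.10).

Because $\zeta_\alpha$ is nonincreasing, $\zeta_\alpha(r)\|v_j\|^2_{L^2(0,r)}\le E$. Also $\zeta=1$ on the support of $\zeta_\alpha$. So (4.2) and (4.11) give the pointwise bound

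$$
\zeta_\alpha|\Phi_jn_j|\le(E/3)^{1/2}(\zeta_\alpha q_j)^{1/2}(\zeta m_j)^{1/2}.
$$

Inserting this in (4.10),

$$
\int_s^tE\,d\tau\le\Big(\frac13\sup_{[s,t]}E\Big)^{1/2}\Big(\int_s^t\!\!\int\frac{\zeta_\alpha q_j}{\eta_j^2}\Big)^{1/2}\Big(\int_s^t\!\!\int\zeta m_j\Big)^{1/2}+o(1).\tag{4.12}
$$

**Step 5: cubic decay.** By a diagonal argument, choose $\alpha_j\to0$ so slowly that the errors in (4.9) and (4.12) tend to zero locally uniformly, and

$$
\int_{-1}^0\!\int_{\alpha_j}^1|v_j-v|^2\to0.\tag{4.13}
$$

The functions $E_{j,\alpha_j}$ are bounded by $C$. Pass to a subsequence that converges at rational times. By (4.9) there is a nonincreasing function $d$, with $0\le d\le C$, such that $E_{j,\alpha_j}\to d$ at every continuity point of $d$.

At continuity points $s<t$, relations (4.8), (4.9) and (4.12) give

$$
(t-s)^2d(t)^2\le\frac{d(s)}3\cdot\frac{d(s)-d(t)}{2k}\cdot2k|s|(t-s).
$$

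Divide by $(t-s)^2$ and let $t\downarrow s$. This yields

$$
d'(s)\le-\frac{3\,d(s)}{|s|}\qquad\text{for almost every }s,
$$

the inequality being trivial where $d=0$. The singular part of the distributional derivative of $d$ is nonpositive. Hence $d(t)/|t|^3$ is nonincreasing, and $d(t)\le C|t|^3$.

By (4.13), the strong convergence of $u_j$, and $\iint_{r<\alpha_j}v^2\to0$, the left side of (4.1) is at most $\int_s^td$. ∎

We measure parameters in the $\ell^1$ norm of $\mathbb R^3$.

**Proposition 8.** There are $\lambda\in(0,\frac18)$, $\eta_0\in(0,\frac13)$ and $C_0$, depending only on $k$, with the following property. Let $Z$ be an $(\varepsilon,\delta)$-solution on $[-1,0]$, and suppose

$$
X(-1,\mathbf e)\le\eta\le\eta_0,\qquad\varepsilon\le\eta_0,\qquad\delta\le\eta_0\eta .
$$

Then there are $\xi'=(c',T',b')$ and $t'\in[-2\lambda^2,-\lambda^2]$ such that

$$
|\xi'-\mathbf e|\le C_0\eta,\qquad\rho':=\sqrt{T'-t'}\in[\lambda/2,2\lambda],\qquad X(t',\xi')\le(\rho')^{1/4}\eta .
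$$

*Proof.* The constants $C_0$ and $\lambda$ are specified below in terms of $k$ alone. If no $\eta_0$ works, there is a sequence of counterexamples satisfying the hypotheses of Lemma 7.

Let $\gamma,v_0,v_1$ be the coefficients in (3.2) for the limit $(u,v)$, and let $P$ be the polynomial pair appearing there. Define $\xi_j=(c_j,T_j,b_j)$ by

$$
c_j=1+\eta_j\gamma,\qquad-2kc_jT_j=\eta_jv_0,\qquad b_j=\eta_jv_1 .
$$

For large $j$ we have $|\xi_j-\mathbf e|\le C_0\eta_j$, with $C_0=C_0(k)$. Moreover,

$$
Z_{\xi_j}-Z_{\mathbf e}=\eta_jP+O(\varepsilon_j\eta_jr^2).
$$

Let $J=[-2\lambda^2,-\lambda^2]$. For $r\le1$, use (4.1) and (3.2). For $r\ge1$, use (4.3) and $e^{-r/(2\lambda)}\le e^{1-1/(2\lambda)}e^{-r}$. This gives

$$
\limsup_{j\to\infty}\frac1{\eta_j^2|J|}\int_J\!\int_0^{L_j}e^{-r/(2\lambda)}|Z_j-Z_{\xi_j}|^2\le C\big(\lambda^6+\lambda^7+e^{-1/(2\lambda)}\big)\le C\lambda^6 .
$$

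Choose $t_j\in J$ at which the inner integral does not exceed its mean over $J$. Since $T_j\to0$, for large $j$ we have $\rho_j=\sqrt{T_j-t_j}\in[\lambda/2,2\lambda]$ and

$$
X_j(t_j,\xi_j)^2\le C_2\lambda\,\eta_j^2,\qquad C_2=C_2(k).
$$

Fix $\lambda$ so that $C_2\lambda\le(\lambda/2)^{1/2}$. Then the conclusion holds for large $j$, a contradiction. ∎

## 5. Proof of Theorem 4

Fix $\eta=\min\{\eta_0,1/(8C_0)\}$.

**Reaching a cone.** Work in the frame $((\Theta/a,0,b),a)$. There $\varepsilon=a^2/\Theta^2$ and $\delta=C_1a$. By (1.5) and (2.5), $\|(Z-Z^\circ)(0)\|_*\le\sigma$. For small $a$, Lemma 5 gives

$$
\sup_{0\le t\le t_k}\|Z-Z^\circ\|_*\le C(k)(\sigma+\delta+\sqrt\varepsilon).
$$

Expand $Z^\circ$ at $(0,t_k)$ as in Lemma 6. At that point $V^\circ=0$, $V^\circ_r=-\kappa$, and $c^\circ:=\frac12U^\circ_{rr}>0$. With $\xi^\circ=(c^\circ,t_k,-\kappa)$ we obtain

$$
|Z^\circ-Z^\varepsilon_{\xi^\circ}|\le C\big(r+\sqrt{t_k-t}\big)^3+C\varepsilon r^2\qquad(r\ge0,\ \ t_k/2\le t\le t_k).
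$$

For $r\ge1$ this holds because both functions grow at most quadratically. Hence, for $\ell^2\le\min\{1,t_k/2\}$,

$$
X(t_k-\ell^2,\xi^\circ)\le C(k)\,\ell+C(k,\ell)\,(\sigma+\delta+\sqrt\varepsilon).
$$

Choose $\ell=\ell(k)$, then $\sigma=\sigma(k)$, and then $a_0$, so that the right side is at most $\eta$. In the original variables, $X(s_0,\xi_0)\le\eta$, where

$$
\xi_0=(c_0,T_0,b_0)=\big(c^\circ\Theta/a,\ t_ka^2,\ b-\kappa\Theta\big),\qquad\rho_0=\ell a,\qquad s_0=T_0-\rho_0^2 .
$$

**Iteration.** Take $K_1=(1+\kappa+c^\circ)K$ in Section 2.1. Decrease $a_0$ so that

$$
4c_0^{-2}\le\eta_0,\qquad\rho_0\le1,\qquad C_1\rho_0\le\eta_0\eta .\tag{5.1}
$$

We construct $\xi_i=(c_i,T_i,b_i)$, radii $\rho_i$, and increasing times $s_i=T_i-\rho_i^2$ such that, with $e_i=\eta(\rho_i/\rho_0)^{1/4}$,

$$
\begin{gathered}
X(s_i,\xi_i)\le e_i,\qquad\frac\lambda2\le\frac{\rho_{i+1}}{\rho_i}\le2\lambda,\\
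\Big|\frac{c_{i+1}}{c_i}-1\Big|+\frac{|T_{i+1}-T_i|}{\rho_i^2}+\frac{|b_{i+1}-b_i|}{c_i\rho_i}\le C_0e_i .
\end{gathered}\tag{5.2}
$$

Suppose the construction has reached index $i$. Since $2\lambda\le\frac14$, we have $\sum_{l\le i}C_0e_l\le4C_0\eta\le\frac12$. Consequently

$$
\tfrac12c_0\le c_i\le2c_0,\qquad|T_i-T_0|\le\tfrac12\rho_0^2,\qquad|b_i-b_0|\le c_0\rho_0 .
$$

In particular $T_i\le\frac54t_ka^2$ and $|b_i|\le K_1$. In the frame $(\xi_i,\rho_i)$ we therefore have an $(\varepsilon,\delta)$-solution on $[-1,0]$. By (5.1),

$$
\varepsilon=c_i^{-2}\le\eta_0,\qquad\delta=C_1\rho_i\le\eta_0e_i .
$$

Proposition 8, applied with $e_i$ in place of $\eta$, supplies the next step.

**The limit.** By (5.2), $\xi_i$ converges to some $\xi=(c,T,b_*)$ with $c\ge c_0/2$ and $0<T\le\frac54t_ka^2$. Also $|T-T_i|\le\rho_i^2/2$. In the frame $(\xi_i,\rho_i)$, the parameters of the limiting cone lie within $Ce_i$ of $\mathbf e$.

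Apply Lemma 5 to that cone, on the time interval corresponding to $[s_i,T]$. In the original variables this gives

$$
\sup_{s_i\le t\le T}\int_{B_{\rho_i}}\big(|\theta-\theta_\xi|^2+|\chi-\chi_\xi|^2\big)\le Cc_i^2e_i^2\rho_i^5\le C'\rho_i^{11/2}.
$$

Given small $\rho$, choose $i$ with $\rho_{i+1}<2\rho\le\rho_i$. Then $T-\rho^2\ge s_i$ and $\rho_i\le4\rho/\lambda$, which proves (1.8). The mean of $\theta(\cdot,T)^2$ over $B_\rho$ thus tends to zero, and continuity gives $\theta(0,T)=0$. ∎

## 6. Proofs of Theorem 1 and Corollary 2

**Local theory.** We use the standard maximal regularity of the heat equation [5, Chapter IV]: with Dirichlet, Neumann or Robin conditions, a source in $L^6$ and compatible initial data in $W^{5/3}_6$ give a unique solution in $W^{2,1}_6$, with the corresponding estimate.

Freeze the nonlinear terms in (1.1), solve the second equation for $\chi$, and then solve the first for $\theta$. Since $W^{2,1}_6$ embeds in a Hölder space, this map is a contraction in the uniform norm near the initial data, for short times. This gives the regular solution.

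Suppose $T_{\max}<\infty$ and $1/\theta$ stays bounded. The maximum principle and $W''\ge-C_W$ bound $\chi$. Maximal regularity then bounds $\chi$, and next $\theta$, in $W^{2,1}_6$ up to $T_{\max}$. So the solution extends, which is impossible. Thus

$$
T_{\max}<\infty\quad\Longrightarrow\quad\liminf_{t\uparrow T_{\max}}\min\theta(\cdot,t)=0.\tag{6.1}
$$

**Proof of Theorem 1.** By uniqueness the solution is radial. Set

$$
\mathcal F=\int_\Omega\Big(\frac\theta{\theta_\Gamma}-\log\theta+\frac12|\nabla\chi|^2+W(\chi)+\Big(\frac1{\theta_\Gamma}-\frac1{\theta_c}\Big)\chi\Big).
$$

Test the equations with $1/\theta_\Gamma-1/\theta$ and $\chi_t$. Under either condition in (1.3), the boundary term has a favourable sign, so

$$
\frac{d\mathcal F}{dt}+k\|\nabla\log\theta\|_{L^2}^2+\|\chi_t\|_{L^2}^2\le0 .
$$

By (1.2) and (1.4), this bounds $\chi$ in $L^\infty_tH^1$ and $\chi_t$ in $L^2_tL^2$ in terms of $K$. Testing the first equation with $\theta-\theta_\Gamma$ gives

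$$
\|\theta(t)-\theta_\Gamma\|_{L^2}\le\|\theta_0-\theta_\Gamma\|_{L^2}+\int_0^t\|\chi_t\|_{L^2}.
$$

Hence (1.7) holds for $t\le1$, $t<T_{\max}$, with a constant $K'\ge K$ independent of $a$.

Take $a_0$ from Theorem 4 for $K'$, with $2t_ka_0^2\le1$. If $T_{\max}>2t_ka^2$, that theorem gives $\theta(0,T)=0$ at some $T<T_{\max}$, a contradiction. Now apply (6.1). ∎

**Proof of Corollary 2.** Choose a radial $0\le\varphi\in C^\infty_c(\mathbb R^3)$ with

$$
\int_{\mathbb R^3} e^{-|y|}\big|\varphi(y)-|y|^{-1}\big|^2dy<\sigma^2 .
$$

Take $\Theta=\theta_0(0)$, $b=\chi_0(0)$ and $K$ large. For small $a$ the perturbed data are admissible, and the perturbation has $H^1$ norm $O(a^{1/2})$. The left side of (1.5), divided by $\Theta^2a^3$, converges to the displayed integral as $a\to0$. So Theorem 1 applies for all small $a$.

For fixed $a,\Theta,b,K$, conditions (1.4) and (1.5) are open in the stated metric. Taking also $2t_ka^2<\tau$, we see that the interior of $\{T_{\max}<\tau\}$ is dense. ∎

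## 7. Proof of Theorem 3

In this section $\|\cdot\|$ is the norm of $L^2(\Omega)$.

**Uniqueness.** For two strong solutions of the insulated problem, put $\vartheta=\theta_1-\theta_2$, $w=\chi_1-\chi_2$ and $z=\vartheta+w$. Test the difference of the second equations with $\vartheta$, and use $z_t=k\Delta\vartheta$. Since $s\mapsto1/s$ is decreasing,

$$
\frac d{dt}\,\frac{k\|\vartheta\|^2+\|z\|^2}{2k}+(k+1)\|\nabla\vartheta\|^2\le\int_\Omega\big(W'(\chi_1)-W'(\chi_2)\big)\vartheta\le C\|w\|\,\|\vartheta\|_{H^1}.\tag{7.1}
$$

The last step uses (1.2) and $H^1\subset L^6$, and $C$ depends on the $L^\infty_tH^1$ norms of $\chi_1,\chi_2$. Gronwall's lemma gives uniqueness.

**Approximation.** For $1/N<\min\{1,\min\theta_0\}$, replace $1/s$ by

$$
I_N(s)=\begin{cases}1/s,&s\ge1/N,\\ 2N-N^2s,&s<1/N.\end{cases}
$$

This function is positive, decreasing and Lipschitz. Local solutions exist as in Section 6. We omit the index $N$ on them.

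The linear part of the system generates an analytic semigroup on $L^2\times L^2$, as one sees by expanding in Neumann eigenfunctions. The data lie in the domain of the generator, and the nonlinear terms are Hölder continuous in time. Hence the solutions are $C^1$ in time with values in $L^2$, up to $t=0$ [7, Theorem 4.3.1]. Their initial time derivatives do not depend on $N$.

Testing with $1-I_N(\theta)$ and $\chi_t$ gives

$$
\sup_t\|\chi\|_{H^1}^2+\int\|\chi_t\|^2dt+\iint|I_N'(\theta)|\,|\nabla\theta|^2\le C,\tag{7.2}
$$

uniformly in $N$ and in the length of the time interval.

Inequality (7.1) also holds for the approximate system. Apply it to a solution and its time translate. Since $\int_\Omega(\theta+\chi)$ is conserved, $\int_\Omega z=0$, and so $\|\vartheta\|_{H^1}\le C(\|\nabla\vartheta\|+\|w\|)$. The right side of (7.1) is then at most $\|\nabla\vartheta\|^2+C\|w\|^2$.

Divide by the square of the time shift, integrate, and let the shift tend to zero. With (7.2) we obtain $\|\theta_t\|+\|\chi_t\|\le C$. Elliptic regularity in the first equation and integration of the second over $\Omega$ now give

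$$
\sup_t\Big(\|\theta_t\|+\|\chi_t\|+\|\theta\|_{H^2}+\int_\Omega I_N(\theta)\Big)\le C .\tag{7.3}
$$

In particular $I_N(\theta)$ is bounded for fixed $N$, so the approximate solutions are global.

**Passage to the limit.** Define $\Lambda_N$ by $\Lambda_N(1)=0$ and $\Lambda_N'=-|I_N'|^{1/2}$. Direct computation gives $\log I_N\le\Lambda_N\le I_N$. By (7.2) and (7.3), $\Lambda_N(\theta)^+$ is bounded in $L^2(0,\tau;H^1)$ for each $\tau$. Using it as a test function in the second equation yields

$$
\int_0^\tau\!\!\int_\Omega I_N(\theta)\log^+I_N(\theta)\le C(\tau).
$$

So the functions $I_N(\theta)$ are uniformly integrable.

By (7.2) and (7.3), along a subsequence the temperatures converge uniformly on $\overline\Omega\times[0,\tau]$, and the order parameters converge in $C([0,\tau];L^4)$. Denote the limit by $(\theta,\chi)$. Fatou's lemma shows that, for every $t$, $\theta(t)>0$ almost everywhere and $\int_\Omega1/\theta(t)\le C$. By Vitali's theorem, the approximate inverse temperatures converge to $1/\theta$ in $L^1(\Omega\times(0,\tau))$. The limit is therefore a global strong solution with the bounds stated in (a).

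**Large times.** The approximate temperatures are uniformly bounded above, so (7.2) gives $\int_0^\infty\|\nabla\theta\|^2dt<\infty$. By (7.3), $t\mapsto\theta(t)$ is uniformly continuous in $H^1$. Hence $\|\nabla\theta(t)\|\to0$, and interpolation with the $H^2$ bound shows that the oscillation of $\theta(t)$ tends to zero. Since $\int_\Omega1/\theta\le C$ forces $\max\theta\ge|\Omega|/C$, part (a) follows.

**The conical profile.** By uniqueness the solution is radial. For every $t$, the $H^2$ bound makes $\theta(\cdot,t)$ locally Lipschitz in $r$ on $(0,R]$. A zero at some $r>0$ would contradict $1/\theta(t)\in L^1$.

The constant in (7.2) depends on the data only through $K$. As in Section 6, (1.7) therefore holds on $[0,1]$ with a constant independent of $a$. So Theorem 4 applies, for $a_0$ small in terms of $K$. It gives $c$ and $T$, and $T\ge T_{\max}$ by uniqueness.

Let $h(r)=r\big(\theta(r,T)-cr\big)$. Then $h''\in L^2(0,R)$, and (1.8) gives $\|h\|_{L^2(0,\rho)}\le C\rho^{11/4}$. One-dimensional interpolation yields

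$$
|h(\rho)|\le C\Big(\|h\|_{L^2(0,\rho)}^{3/4}\|h''\|_{L^2(0,\rho)}^{1/4}+\rho^{-1/2}\|h\|_{L^2(0,\rho)}\Big)\le C\rho^{33/16}.
$$

Dividing by $\rho$ proves (b). ∎
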